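\documentclass[leqno, 12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}

\title{\uppercase{The Gras conjecture in function fields by one isogeny}}
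\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}\footnote[0]{\textit{Mathematics Subject Classification.} Primary 11R58, Secondary 11G20, 11R29. \textit{Key words.} Function fields, Stark units, Gras conjecture, Jacobians.}
We give a short proof of the Gras conjecture for Stark units in an abelian extension $K/k$ of global function fields. A single argument covers every prime $p\nmid[K:k]$, the characteristic included, and every nontrivial character. It consists in counting the kernel of the isogeny $1-aF$ of the Jacobian, where $F$ is the Frobenius and $a$ is an element of the integral group ring which is $p$-adically close to an idempotent.
\end{abstract}

\section{Introduction}\label{intro}

Let $k$ be a global function field with constant field $\Fq$ and characteristic $\rho$. Choose a place $\infty$ of $k$, with completion $k_\infty$, and write $\cO_k$ for the ring of elements of $k$ having no pole away from $\infty$. For a finite extension $L$ of $k$, the integral closure of $\cO_k$ in $L$ is denoted by $\cO_L$. Throughout, $K$ is a finite abelian extension of $k$ inside $k_\infty$, so that $\infty$ is totally split in $K$. We put $\G:=\Gal(K/k)$ and $g:=[K:k]$. Stark units give rise to a subgroup $\cE_K$ of $\cO_K^\times$, whose definition is recalled in \S\ref{group}. The Gras conjecture compares $\cO_K^\times/\cE_K$ with the ideal class group $\Cl(\cO_K)$, one character at a time.

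\begin{theorem}\label{main} Let $p$ be any prime number not dividing $g$. Let $\chi\neq1$ be an irreducible $\Z_p$-character of $\G$, with idempotent $e_\chi\in\Z_p[\G]$. Then
\begin{equation}\label{gras}
\bigl[e_\chi(\Z_p\otimes_\Z\cO_K^\times):e_\chi(\Z_p\otimes_\Z\cE_K)\bigr]=\#\,e_\chi\bigl(\Z_p\otimes_\Z\Cl(\cO_K)\bigr).
\end{equation}
\end{theorem}

After work of Feng and Xu \cite{FX} over $\Fq(T)$, Oukhaba and Vigui\'e proved (\ref{gras}) for $p\neq\rho$ in \cite[Theorem 1.1]{OV}, leaving out the conjugates of the Teichm\"uller character in certain cases. They construct Euler systems from Drinfel'd modules, obtain a divisibility by the method of Kolyvagin and Rubin, and turn it into an equality with the index formula of \cite{Vig1}. The statement above is due to Vigui\'e \cite{Vig2}. He uses the same index formula, but takes the divisibility from Popescu's theorem on the Rubin--Stark conjecture \cite{Pop1,Pop2}. That theorem is proved by computing Fitting ideals of ray class groups in $p$-adic homology, with a comparison to crystalline cohomology when $p=\rho$.

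Our contribution is a simpler proof, which reaches the equality directly for each $\chi$. Let $F$ be the Frobenius endomorphism of the Jacobian of $K$, and let $a\in\Z[\G]$ be $p$-adically close to $e_\chi$. The $p$-part of the kernel of $1-aF$ is the $\chi$-part of the divisor class group. Since $1-aF$ is separable, the order of its kernel is its degree, and this integer is $p$-adically close to a product of $L$-values. The same $L$-values give the divisors of the Stark units, and (\ref{gras}) follows. A degree can be computed on the Tate module at any prime $\ell\neq\rho$, whatever $p$ is, so the case $p=\rho$ needs no separate treatment. We use no Euler system, index formula, Fitting ideal or crystalline cohomology. Beyond the facts that enter the definition of $\cE_K$, we rely on two textbook theorems of Weil, stated as Theorem \ref{weil}.

Several steps are known, and are proved here for completeness. Lemma \ref{det} is Weil's determinant formula; see \cite[Chapter V]{Tate}. It is also the starting point of \cite{Pop1}. Formulas like that of Proposition \ref{classes} go back to Goss and Sinnott \cite{GS}. Proposition \ref{units} is a form of a computation made in \cite{Vig1,Vig2}. What we have not found in the literature is the use of the isogeny $1-aF$ to isolate the $\chi$-part. It is close in spirit to the approximation argument in the classical proof of Theorem \ref{weil}(a), cf.\ \cite[\S19]{Mum}. The proof of Theorem \ref{main} is completed at the end of \S\ref{conj}.

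\section{The group $\cE_K$}\label{group}

We use the definition of \cite[\S2]{OV}. Write $v_\infty$ for the normalized valuation of $k_\infty$, and put $w_\infty:=q^{\deg\infty}-1$. If $L/k$ is finite and abelian, then $\mu_L$ is the group of nonzero constants of $L$, and $\cF_L$ is its annihilator in $\Z[\Gal(L/k)]$.

Let $\fm$ be a nonzero proper ideal of $\cO_k$. Among the abelian extensions of $k$ inside $k_\infty$ whose conductor divides $\fm$, let $H_\fm$ be the largest. A complex character $\varphi$ of $\Gal(H_\fm/k)$ has the $L$-function
\begin{equation*}
L_\fm(s,\varphi):=\prod_{\fv\nmid\fm}\bigl(1-\varphi(\sigma_\fv)q^{-s\deg\fv}\bigr)^{-1},
\end{equation*}
which is rational in $q^{-s}$. Here $\fv$ ranges over the places of $k$ prime to $\fm$, including $\infty$, and $\sigma_\fv$ is the Frobenius at $\fv$. The Stark unit $\varepsilon_\fm\in H_\fm^\times$, whose existence is due to Deligne \cite[Chapter V]{Tate} and Hayes \cite{Hay}, has the following properties.
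\begin{itemize}
\item[(i)] For each $\eta\in\cF_{H_\fm}$, the element $\varepsilon_\fm^\eta$ has a $w_\infty$-th root $\varepsilon_\fm(\eta)$ in $H_\fm$.
\item[(ii)] The ideal $\varepsilon_\fm\cO_{H_\fm}$ is stable under $\Gal(H_\fm/k)$. (It is trivial unless $\fm$ is a prime power, in which case it is a power of the product of the primes dividing $\fm$.)
\item[(iii)] For each character $\varphi$ of $\Gal(H_\fm/k)$,
\begin{equation}\label{stark}
\sum_{\sigma\in\Gal(H_\fm/k)}\varphi(\sigma)v_\infty(\varepsilon_\fm^\sigma)=w_\infty L_\fm(0,\varphi).
\end{equation}
\end{itemize}

\begin{definition} For $\fm$ as above and $\eta\in\cF_{H_\fm}$, put $K_\fm:=H_\fm\cap K$ and
\begin{equation*}
x_{\fm,\eta}:=N_{H_\fm/K_\fm}\bigl(\varepsilon_\fm(\eta)\bigr).
\end{equation*}
These elements and $\mu_K$ generate a subgroup $\cP_K$ of $K^\times$, and $\cE_K:=\cP_K\cap\cO_K^\times$.
\end{definition}

\begin{lemma}\label{augment} The groups $\cP_K$ and $\cE_K$ are $\G$-stable, and $x^{\sigma-1}\in\cE_K$ for all $x\in\cP_K$ and $\sigma\in\G$.
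\end{lemma}
\begin{proof} Let $\gamma\in\Gal(H_\fm/k)$. Then $\varepsilon_\fm(\eta)^\gamma$ equals $\varepsilon_\fm(\eta\gamma)$ up to a root of unity. Also $\varepsilon_\fm(\eta)^{\gamma-1}$ is a unit, because its $w_\infty$-th power is one by (ii). Now take norms to $K_\fm$.
\end{proof}

\section{The isogeny}\label{isog}

Fix an auxiliary prime $\ell\neq\rho$, and write $T_\ell$ for the $\ell$-adic Tate module. We shall use the following results of Weil \cite{Weil}.

\begin{theorem}\label{weil}
{\rm(a)} An isogeny $\alpha$ from an abelian variety $B$ over $\Fbar$ to itself has degree $\det(\alpha\mid T_\ell B)$.

{\rm(b)} Let $C$ be a connected smooth projective curve over $\Fbar$, and let $f:C\to C$ be a nonconstant morphism with zero differential. Then the number of fixed points of $f$ is $1+\deg f-\tr(f_*\mid T_\ell\Jac(C))$.
\end{theorem}
\begin{proof} For (a) see \cite[\S19, Theorem 4]{Mum}. By \cite[Proposition 11.2]{Mil}, the expression in (b) is the intersection number of the graph of $f$ with the diagonal. They meet transversally because $df=0$.
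\end{proof}

Let $\mathbb{F}_{q^r}$ be the constant field of $K$. For $n\geq0$, let $\G_n$ be the set of $\sigma\in\G$ which act on $\mathbb{F}_{q^r}$ as the $q^n$-th power. Thus $\G_0$ is a subgroup of index $r$, and $\G_n=\tau^n\G_0$ for any $\tau\in\G_1$. For a place $\fv$ of $k$, let $I_\fv\subset\G$ be its inertia group and $\sigma_\fv I_\fv$ its Frobenius coset. Given a character $\varphi:\G\to\mathbb{C}^\times$, we put $\bar\varphi:=\varphi^{-1}$ and
\begin{equation*}
z_\varphi:=\begin{cases}\bar\varphi(\tau)&\text{if }\varphi(\G_0)=1,\\0&\text{otherwise,}\end{cases}
\qquad
\bar\varphi(\fv):=\begin{cases}\bar\varphi(\sigma_\fv)&\text{if }\varphi(I_\fv)=1,\\0&\text{otherwise.}\end{cases}
\end{equation*}
Taking the product over all places of $k$, we define
\begin{equation}\label{defP}
P_\varphi(u):=(1-z_\varphi u)(1-qz_\varphi u)\prod_\fv\bigl(1-\bar\varphi(\fv)u^{\deg\fv}\bigr)^{-1}.
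\end{equation}
This power series has constant term $1$ and coefficients in the ring $\Z[\varphi(\G)]\subset\mathbb{C}$. Conjugate characters give conjugate series.

Let $X$ be obtained from the smooth projective model of $K$ by extending scalars from $\Fq$ to $\Fbar$. A point of $X$ is a pair $(\fw,\iota)$, where $\fw$ is a place of $K$ and $\iota$ is an $\Fq$-embedding of its residue field into $\Fbar$. The curve $X$ has $r$ connected components $X_1,\ldots,X_r$, distinguished by the restriction of $\iota$ to $\mathbb{F}_{q^r}$. The group $\G$ and the $q$-power Frobenius morphism $F$ act on $X$ by the commuting rules
\begin{equation}\label{action}
\sigma(\fw,\iota)=(\sigma\fw,\iota\circ\sigma^{-1}),\qquad F(\fw,\iota)=(\fw,\iota^q).
\end{equation}
By direct image of divisors they act on the abelian variety $J:=\prod_i\Jac(X_i)$. The differential of $F$ vanishes on $X$, hence also on $J$. Kernels and torsion subgroups in $J$ will always mean groups of $\Fbar$-points.

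Let $\Pic(K)$ be the divisor class group of $K$, and $\Pic^0(K)$ its finite subgroup of classes of degree zero. Sending a place to the sum of the points above it gives an isomorphism of $\G$-modules
\begin{equation}\label{rational}
\Pic^0(K)\simeq\ker(1-F\mid J).
\end{equation}
Indeed, $F$ permutes the factors of $J$ cyclically, so this kernel projects isomorphically onto $\ker(1-F^r\mid\Jac(X_1))$. The latter is the group of rational points of the Jacobian of $K/\mathbb{F}_{q^r}$, which is $\Pic^0(K)$ because a finite field has trivial Brauer group, cf.\ \cite[\S1]{Mil}.

Choose an embedding $\Z_\ell\subset\mathbb{C}$ and put $V:=\mathbb{C}\otimes_{\Z_\ell}T_\ell J$. Then $V=\bigoplus_\varphi V_\varphi$, where $\G$ acts on $V_\varphi$ through $\varphi$. Each $V_\varphi$ is stable under $F$.

\begin{lemma}\label{det} We have $P_\varphi(u)=\det(1-uF\mid V_\varphi)$. In particular $P_\varphi$ is a polynomial.
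\end{lemma}
\begin{proof} For $n\geq1$ and $\sigma\in\G$, let $N_n(\sigma)$ be the number of fixed points of $\sigma F^n$ on $X$. By (\ref{action}), the point $(\fw,\iota)$ is fixed exactly when $\sigma$ fixes $\fw$ and acts on its residue field as the $q^n$-th power. If $\fv$ is the place of $k$ below $\fw$, this says that $\deg\fv$ divides $n$ and $\sigma\in\sigma_\fv^{n/\deg\fv}I_\fv$. There are $g\deg\fv/\#I_\fv$ points above $\fv$, so
\begin{equation}\label{count}
\frac1g\sum_{\sigma\in\G}\bar\varphi(\sigma)N_n(\sigma)=\sum_{\deg\fv\,\mid\,n}(\deg\fv)\,\bar\varphi(\fv)^{n/\deg\fv}.
\end{equation}
On the other hand,
\begin{equation*}
\tr(\sigma F^n\mid V)+N_n(\sigma)=\begin{cases}r(1+q^n)&\text{if }\sigma\in\G_n,\\0&\text{otherwise.}\end{cases}
\end{equation*}
In the first case $\sigma F^n$ maps each $X_i$ to itself with degree $q^n$, and Theorem \ref{weil}(b) applies. In the second case it moves every $X_i$, and both terms vanish. Multiply this identity by $\bar\varphi(\sigma)/g$ and sum over $\sigma$. The element $g^{-1}\sum\bar\varphi(\sigma)\sigma$ is the projector onto $V_\varphi$, and the mean value of $\bar\varphi$ on $\G_n$ is $z_\varphi^n$. With (\ref{count}) we obtain
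\begin{equation*}
\tr(F^n\mid V_\varphi)=z_\varphi^n+(qz_\varphi)^n-\sum_{\deg\fv\,\mid\,n}(\deg\fv)\,\bar\varphi(\fv)^{n/\deg\fv}.
\end{equation*}
The two sides are the coefficients of $u^n/n$ in $-\log\det(1-uF\mid V_\varphi)$ and in $-\log P_\varphi(u)$.
\end{proof}

\begin{proposition}\label{kernel} For every $a\in\Z[\G]$ we have
\begin{equation}\label{degree}
\#\ker(1-aF\mid J)=\prod_\varphi P_\varphi\bigl(\varphi(a)\bigr),
\end{equation}
where $\varphi$ ranges over all characters $\G\to\mathbb{C}^\times$.
\end{proposition}
\begin{proof} The differential of $1-aF$ is the identity. Hence $1-aF$ is a separable isogeny, and the order of its kernel is its degree. By Theorem \ref{weil}(a) this is $\det(1-aF\mid V)$. Since $a$ acts on $V_\varphi$ as the scalar $\varphi(a)$, Lemma \ref{det} gives the result.
\end{proof}

\section{The Gras conjecture}\label{conj}

From now on $p$ and $\chi$ are as in Theorem \ref{main}. Fix an embedding of $\overline{\mathbb{Q}}\subset\mathbb{C}$ into $\overline{\mathbb{Q}}_p$. Then $\chi$ is the sum of the conjugates over $\mathbb{Q}_p$ of a character $\psi\neq1$ of degree one. We write $\varphi\mid\chi$ if $\varphi$ is one of these conjugates. The character $\psi$ identifies $e_\chi\Z_p[\G]$ with the subring $R:=\Z_p[\psi(\G)]$ of $\overline{\mathbb{Q}}_p$.

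For a $\Z[\G]$-module $\Pi$ we put $\Pi_\chi:=e_\chi(\Z_p\otimes_\Z\Pi)$. This functor is exact, and it vanishes on modules with trivial action. If $\zeta\neq1$ is a $g$-th root of unity, then $1-\zeta$ divides $g$. Therefore
\begin{equation}\label{unit}
1-\zeta\in R^\times\quad\text{for all }\zeta\in\psi(\G),\ \zeta\neq1.
\end{equation}

\begin{proposition}\label{classes} We have $\#\Pic^0(K)_\chi=\#\bigl(R/P_\psi(1)R\bigr)$.
\end{proposition}
\begin{proof} Put $h:=\#\Pic^0(K)_\chi$ and $M:=ph$. Both are powers of $p$. Choose $a\in\Z[\G]$ with
\begin{equation*}
a\equiv e_\chi\pmod{M\Z_p[\G]},
\end{equation*}
and let $A:=\ker(1-aF\mid J)$. On the $M$-torsion subgroup $J[M]$, the element $a$ acts as the idempotent $e_\chi$, which commutes with $F$. For $x\in J[M]$, the equation $x=aFx$ is therefore equivalent to the two equations $x=e_\chi x$ and $x=Fx$. By (\ref{rational}),
\begin{equation*}
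A[M]\simeq e_\chi\bigl(\Pic^0(K)[M]\bigr)=\Pic^0(K)_\chi.
\end{equation*}
This group has order $h<M$, so $A$ has no element of order $M$. Thus $A[M]$ is the whole $p$-part of $A$, and $h$ is the exact power of $p$ dividing $\#A$.

Now reduce (\ref{degree}) modulo $M$ in the ring of integers of $\overline{\mathbb{Q}}_p$. We have $\varphi(a)\equiv1$ if $\varphi\mid\chi$, and $\varphi(a)\equiv0$ otherwise. Each $P_\varphi$ has integral coefficients and $P_\varphi(0)=1$, so
\begin{equation*}
\#A\equiv\prod_{\varphi\mid\chi}P_\varphi(1)=N_{R/\Z_p}\bigl(P_\psi(1)\bigr)\pmod{ph}.
\end{equation*}
It follows that this norm lies in $h\Z_p^\times$, which means that $P_\psi(1)R$ has index $h$ in $R$.
\end{proof}

It remains to recognize $P_\psi(1)$ in the divisors of the Stark units. Call $\fm$ \emph{admissible} if $\psi$ is trivial on $\Gal(K/K_\fm)$. In that case we also regard $\psi$ as a character of $\Gal(H_\fm/k)$, through $\Gal(K_\fm/k)$.

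\begin{lemma}\label{roots} If $\fm$ is admissible, then $\psi(\cF_{H_\fm})$ generates the ideal $(1-qz_\psi)R$.
\end{lemma}
\begin{proof} Put $\Gamma:=\Gal(H_\fm/k)$, let $\mathbb{F}_{q^t}$ be the constant field of $H_\fm$, and define $\Gamma_n\subset\Gamma$ in the same way as $\G_n\subset\G$. The elements $1-q^n\sigma^{-1}$, for $n\geq0$ and $\sigma\in\Gamma_n$, belong to $\cF_{H_\fm}$. Modulo the ideal they generate, every $\sigma\in\Gamma$ is congruent to an integer, and $q^t-1\equiv0$ because $1\in\Gamma_t$. Since $\cF_{H_\fm}$ has index $q^t-1$ in $\Z[\Gamma]$, that ideal is $\cF_{H_\fm}$.

By Galois theory, $\Gamma_n$ and $\G_n$ are both images of the set of elements of $\Gal(k^{\mathrm{sep}}/k)$ which act on $\Fbar$ as the $q^n$-th power. So $\psi(\Gamma_n)=\psi(\G_n)$, and our ideal of $R$ is generated by the numbers $1-q^n\bar\psi(\sigma)$, for $n\geq0$ and $\sigma\in\G_n$. If $\psi(\G_0)=1$, these are the numbers $1-(qz_\psi)^n$, which generate $(1-qz_\psi)R$. If not, then $z_\psi=0$, and one of the generators with $n=0$ is a unit by (\ref{unit}).
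\end{proof}

Consider the $\G$-equivariant homomorphism
\begin{equation*}
\lambda:K^\times\longrightarrow\Z[\G],\qquad\lambda(x):=\sum_{\sigma\in\G}v_\infty(x^\sigma)\,\sigma^{-1}.
\end{equation*}

\begin{proposition}\label{units} The ideal of $R$ generated by $\psi(\lambda(\cE_K))$ is $P_\psi(1)R$.
\end{proposition}
\begin{proof} Apply Lemma \ref{augment} to some $\sigma$ with $\psi(\sigma)\neq1$. In view of (\ref{unit}), it shows that we may replace $\cE_K$ by $\cP_K$. As $\lambda(\mu_K)=0$, only the elements $x_{\fm,\eta}$ contribute.

If $\fm$ is not admissible, then $\psi(\lambda(x_{\fm,\eta}))=0$, because $x_{\fm,\eta}$ is fixed by $\Gal(K/K_\fm)$. If $\fm$ is admissible, then (\ref{stark}) gives
\begin{align*}
\psi(\lambda(x_{\fm,\eta}))&=\frac{[K:K_\fm]}{w_\infty}\sum_{\sigma\in\Gal(H_\fm/k)}\bar\psi(\sigma)v_\infty(\varepsilon_\fm^{\eta\sigma})\\
&=[K:K_\fm]\,\psi(\eta)\,L_\fm(0,\bar\psi),
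\end{align*}
while (\ref{defP}) gives
\begin{equation*}
(1-z_\psi)(1-qz_\psi)L_\fm(0,\bar\psi)=c_\fm P_\psi(1),\qquad c_\fm:=\prod_{\fv\mid\fm}\bigl(1-\bar\psi(\fv)\bigr)\in R.
\end{equation*}
We have $z_\psi\neq1$ since $\psi\neq1$. Hence $1-z_\psi$ is a unit of $R$, and so is $[K:K_\fm]$. By Lemma \ref{roots}, for a fixed admissible $\fm$ the numbers $\psi(\lambda(x_{\fm,\eta}))$ generate $c_\fm P_\psi(1)R$.

We finish by finding an admissible $\fm$ with $c_\fm\in R^\times$. Let $\mathfrak{f}$ be the conductor of $\psi$. By Chebotarev's theorem there is a prime $\fq$ of $\cO_k$, unramified in $K$, with $\psi(\sigma_\fq)\neq1$. Take $\fm:=\mathfrak{f}\fq$. The fixed field of $\ker\psi$ lies in $H_\fm$, so $\fm$ is admissible, and $c_\fm=1-\bar\psi(\sigma_\fq)$ is a unit by (\ref{unit}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}. Let $\fw_0$ be the place of $K$ defined by $K\subset k_\infty$. Since $\infty$ is totally split, the map $b\mapsto b\,\fw_0$ identifies $\Z[\G]$ with the group of divisors of $K$ supported above $\infty$. The principal divisors in this group are those of the units $x\in\cO_K^\times$, and the divisor of such an $x$ is $\lambda(x)\fw_0$. It vanishes only for $x\in\mu_K$, and $\mu_K\subset\cE_K$. We thus have an exact sequence of $\G$-modules
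\begin{equation*}
0\longrightarrow\cO_K^\times/\cE_K\longrightarrow\Z[\G]/\lambda(\cE_K)\longrightarrow\Pic(K)\longrightarrow\Cl(\cO_K)\longrightarrow0.
\end{equation*}
Take $\chi$-parts. As $\G$ acts trivially on $\Pic(K)/\Pic^0(K)$, Proposition \ref{units} yields the exact sequence
\begin{equation*}
0\longrightarrow(\cO_K^\times/\cE_K)_\chi\longrightarrow R/P_\psi(1)R\longrightarrow\Pic^0(K)_\chi\longrightarrow\Cl(\cO_K)_\chi\longrightarrow0.
\end{equation*}
The two middle groups have the same finite order by Proposition \ref{classes}. Hence so do the two outer groups, which is (\ref{gras}).\hfill$\square$

\end{document}
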